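\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\let\epsilon=\varepsilon
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\comp}{{\rm comp}}
\newcommand{\loc}{{\rm loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\title{Resonances as Viscosity Limits on Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the complex absorbing potential (CAP) method computes the resonances of every smooth asymptotically hyperbolic manifold, which answers a question of Xiong. If $\rho$ is a boundary defining function, the eigenvalues of $-\Delta_g-n^2/4-i\epsilon(\log\rho)^2$ converge to the resonances, with multiplicities, outside the sector $-\pi/2\le\arg z\le-\pi/4$. The metric need not be analytic or even, and black box perturbations are allowed. Other powers and phases of the absorbing potential reach every resonance with positive real frequency. The excluded sector is optimal: on hyperbolic space the eigenvalues fill it.
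\end{abstract}

\maketitle

\section{Introduction and statement of results}

One way to compute scattering resonances is to add a complex absorbing potential (CAP) to the Hamiltonian and to follow the eigenvalues as the absorption is switched off. The method comes from physical chemistry -- see Riss--Meyer \cite{RM} and Seideman--Miller \cite{SM}. Zworski \cite{Zw} justified it for compactly supported potentials on $\RR^n$, with the absorber $-i\epsilon x^2$. Xiong treated exponentially decaying potentials \cite{X1} and dilation analytic black box perturbations \cite{X2}, Kameoka--Nakamura \cite{KN} Wigner--von Neumann potentials, and Kameoka \cite{Ka} many-body Stark Hamiltonians. In all of these results infinity is Euclidean.

In \cite{X3} Xiong posed the corresponding problem for an asymptotically hyperbolic manifold of dimension $n+1$. Is there a function $f$ such that $-\Delta_g-n^2/4-i\epsilon f$ has discrete spectrum which converges to the resonances as $\epsilon\to0+$? The question was left open even for hyperbolic space. Here we show that $f=(\log\rho)^2$ works for every smooth metric and every boundary defining function $\rho$. We also find the limit of the whole spectrum on hyperbolic space.

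We use a black box formulation modelled on Sj\"ostrand--Zworski \cite{SZ}. Let $Y$ be a compact Riemannian manifold without boundary. Its components may have different dimensions, zero included. Let $\kappa>0$ be locally constant on $Y$, let $r_0\ge0$, and put
\[
\HH=\HH_0\oplus L^2((r_0,\infty)_r\times Y),\qquad x=e^{-\kappa r},
\]
where $\HH_0$ is a Hilbert space. Functions of $r$ act on $\HH_0$ through their value at $r_0$. This defines $\HH_\comp$, $\HH_\loc$ and the weighted spaces $e^{ar}\HH$. On the ends we are given a formally self-adjoint operator
\begin{equation}\label{Q}
Q=D_r^2-x^2\Delta_Y+x\QQ,\qquad
\QQ=\sum_{\alpha+\beta\le2}x^\alpha Q_{\alpha\beta}(x)D_r^\beta,
\end{equation}
where $Q_{\alpha\beta}(x)\in\Diff^\alpha(Y)$ is smooth in $x$ up to $x=0$. We assume that the principal symbol of $Q$ is at least a positive multiple of that of $D_r^2-x^2\Delta_Y$. Let $P$ be a self-adjoint operator on $\HH$, bounded from below, with domain $\DD$, such that
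\begin{equation}\label{P}
\begin{gathered}
1_{r<T}(P+i)^{-1}\ \text{ is compact for every }T>r_0,\\
(Pu)|_{r>r_0}=Q(u|_{r>r_0})\ \text{ for }u\in\DD .
\end{gathered}
\end{equation}
Conversely, we assume that $u\in\DD$ if $u\in\HH$ is supported in $\{r\ge r_1\}$ for some $r_1>r_0$ and $Qu\in L^2$.

Fix $k>0$ and $0<\gamma<\pi$. Let $W$ be the direct sum of a bounded nonnegative operator on $\HH_0$ and a locally bounded function $W(r,y)\ge0$ such that
\begin{equation}\label{W}
W(r,y)=(r+x\varphi(x,y))^k\ \text{ for large }r,\qquad\varphi\in C^\infty([0,1]\times Y;\RR).
\end{equation}
The regularized operator is
\[
P_\epsilon:=P+\epsilon e^{-i\gamma}W,\qquad\epsilon>0 .
\]
The classical choice is $k=2$, $\gamma=\pi/2$. We put
\[
\theta:=\frac{\gamma}{k+2},\qquad\Sigma:=\{0\}\cup\{z:-\gamma\le\arg z\le-2\theta\}.
\]
The resolvent $\mathcal R(z)=(P-z)^{-1}:\HH_\comp\to\HH_\loc$ continues meromorphically from $\Im z>0$ to $\CC\setminus\Sigma=\{-2\theta<\arg z<2\pi-\gamma\}$. For asymptotically hyperbolic manifolds this is due to Mazzeo--Melrose \cite{MM} (see also Guillarmou \cite{Gu} and Vasy \cite{Va}), and it is reproved in \S\ref{s:conv}. The poles are the resonances of $P$, and their multiplicities are
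\[
m(z):=\rank\oint_z\mathcal R(\zeta)\,d\zeta .
\]

\begin{thm}\label{t:1}
The spectrum of $P_\epsilon$ is discrete. Let $\Omega\Subset\CC\setminus\Sigma$ be open, with no resonance on its boundary, and let $z_1,\dots,z_J$ be the resonances in $\Omega$. For every sufficiently small $\delta>0$ there is $\epsilon_\delta>0$ such that, for $0<\epsilon<\epsilon_\delta$,
\[
\Spec(P_\epsilon)\cap\Omega\subset\bigcup_{j=1}^JD(z_j,\delta),\qquad
\#\,\Spec(P_\epsilon)\cap D(z_j,\delta)=m(z_j),
\]
where eigenvalues are counted with algebraic multiplicity. The monic polynomial whose roots are the eigenvalues in $D(z_j,\delta)$ extends to a $C^\infty$ function of $\epsilon\in[0,\epsilon_\delta)$. In particular, a simple resonance is approximated with an error $O(\epsilon)$, which has a full expansion in powers of $\epsilon$.
\end{thm}

For the classical absorber this gives the resonances with $\arg z>-\pi/4$, exactly as in $\RR^n$. What happens in the remaining sector is different. The spectrum of the Davies oscillator $-\Delta-i\epsilon x^2$ lies on the ray $\arg z=-\pi/4$ -- see \cite{Dav}. For its hyperbolic analogue, which \cite{X3} also asks for, we have

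\begin{thm}\label{t:2}
Let $P=-\Delta-n^2/4$ on $\mathbb H^{n+1}$, $n\ge1$, and let $W=r^k$, where $r$ is the distance to a fixed point. For every $z_0$ in the interior of $\Sigma$,
\[
\dist(z_0,\Spec(P_\epsilon))=O(\epsilon^{1/k}),\qquad\epsilon\to0+ .
\]
\end{thm}

Hyperbolic space has no resonances in $\CC\setminus\Sigma$, so the two theorems show that the limit of $\Spec(P_\epsilon)$ is exactly $\Sigma$. In particular the region in Theorem \ref{t:1} cannot be enlarged.

\medskip\noindent
{\bf Remark:} Write $z=\lambda^2$. Any compact subset of $\{\Re\lambda>0\}$ is covered by Theorem \ref{t:1} when $k$ is small and $\gamma$ is close to $\pi$. The resonances with $\Re\lambda<0$ follow by the symmetry $\lambda\mapsto-\bar\lambda$. We prove nothing about the negative imaginary axis, where the resolvent of a non-even metric can have essential singularities \cite{Gu}. Nor do we prove that $\Sigma$ is filled for a general manifold.

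\medskip\noindent
{\bf Example 1. Asymptotically hyperbolic manifolds.} Let $\overline X$ be a compact manifold of dimension $n+1$ with boundary $Y$, and let $\rho$ be a boundary defining function. Suppose that $\rho^2g$ is a smooth metric on $\overline X$ and that $|d\rho|_{\rho^2g}=1$ on $Y$. There is a boundary defining function $x=e^{-r}$, with $x/\rho=1$ on $Y$, such that $g=dr^2+e^{2r}h(x)$ near $Y$. After conjugation by the square root of the volume density, $P=-\Delta_g-n^2/4$ has the form \eqref{Q} with $\kappa=1$, and $W=|\log\rho|^k$ satisfies \eqref{W}. One may add a real potential in $\rho C^\infty(\overline X)$ or remove a compact obstacle.

\medskip\noindent
{\bf Example 2. Zeros of Selberg zeta functions.} On a convex cocompact hyperbolic surface we can take for $W$ the $k$-th power of the distance to the convex core. The non-real zeros $s=\frac12-i\lambda$ of the Selberg zeta function coincide, with multiplicities, with the non-real resonances \cite{PP}, \cite{BJP}. Hence each of them is obtained from a suitable viscosity limit. Cusps can be added as zero-dimensional components of $Y$, with $W$ acting there on the constant Fourier mode as in \cite[Example 3]{X2}.

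\medskip\noindent
{\bf Example 3. Quasinormal modes.} The stationary wave operator of the Schwarzschild--de Sitter black hole \cite{SBZ} has the form \eqref{Q} with $r=|r_*|$, where $r_*$ is the Regge--Wheeler coordinate. Here $Y$ consists of two spheres and $\kappa$ is given by the two surface gravities. Theorem \ref{t:1} applies with $W=|r_*|^k$, for all angular momenta at once. It also covers perturbations of the form \eqref{Q} which break the spherical symmetry.

\medskip
The proofs in \cite{Zw} and \cite{X2} rest on complex scaling, which is not available here. The coefficients are only smooth. Moreover, even on hyperbolic space the substitution $r\mapsto e^{i\theta}r$ makes the argument of $x^2$ run through all values, and this destroys ellipticity. (Mazzeo--Vasy \cite{MV} avoid this on symmetric spaces by scaling only radial functions.) Exponential weights, as in \cite{X1}, reach only a strip determined by the decay rate of the perturbation.

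Instead we deform each frequency separately. A wave of frequency $\mu$ on $Y$ is reflected by the barrier $\mu^2x^2$ near $r=\log\mu$, and beyond that point it can be continued into a complex sector. We build a Banach space whose elements, at frequency $\mu$, are sums of functions holomorphic in sectors with vertices beyond $\log\mu$ and of a remainder with fast exponential decay. Changing the frequency changes this norm by at most a power of the ratio of the frequencies, and smooth coefficients beat every such power. Taylor polynomials in $x$ preserve the holomorphic part, while Taylor remainders land in the decaying part. This is why smoothness is enough.

Some ingredients are borrowed. Our model operator is the normal operator of \cite{MM} with the absorber added. The realization of resonances as eigenvalues on a space between two weighted spaces is in the spirit of Agmon \cite{Ag}. The reduction to a compact perturbation of a uniformly invertible operator follows Dyatlov--Zworski \cite{DZ}.

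In \S\ref{s:reg} we study $P_\epsilon$ on weighted spaces. The model operator is inverted in \S\ref{s:model}, and a reference operator $P_\epsilon+V$ in \S\ref{s:ref}. Theorem \ref{t:1} is proved in \S\ref{s:conv} and Theorem \ref{t:2} in \S\ref{s:hyp}.

\medskip\noindent
{\bf Notation.} We write $D=D_r=-i\partial_r$ and $r_+=\max(r,0)$. The constants $c,C>0$ may change from line to line. We take $\kappa=1$ throughout. In general, \S\S\ref{s:model}--\ref{s:ref} are applied in each end after the substitution $r\mapsto\kappa r$, which multiplies $z$ and $\epsilon$ by positive constants and does not change $\Sigma$.

\section{The regularized operator}\label{s:reg}

Let $\DD_\loc$ consist of those $u\in\HH_\loc$ for which $\chi(r)u\in\DD$ whenever $\chi$ is smooth, compactly supported and constant near $r_0$. Fix $C_0$ with $P+C_0\ge1$ and put $\|v\|_1^2=\langle(P+C_0)v,v\rangle$. By ellipticity, $\|v\|_1$ controls the $L^2$ norms of $Dv$ and $x\nabla_Yv$ on $\{r\ge r_0+1\}$. Let $\eta(r)$ be real, smooth, compactly supported and constant for $r\le r_0+1$. Commuting $\eta$ with $P$ and using $\cos(\gamma/2)>0$, we get for $u\in\DD_\loc$
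\begin{equation}\label{energy}
c\|\eta u\|_1^2+c\epsilon\|W^{1/2}\eta u\|^2\le\Re\langle e^{i\gamma/2}P_\epsilon u,\eta^2u\rangle+C\|(|\eta|+|\eta'|+|\eta''|)u\|^2 .
\end{equation}
We fix a smooth function $\varrho(r)$ equal to $r_0$ for $r\le r_0+1$ and to $r$ for $r\ge r_0+2$.

\begin{lem}\label{l:weights}
Let $\epsilon>0$ and let $U$ be a bounded function of $r$. For every $a\in\RR$ the operator $P_\epsilon+U$, with domain $\{u\in e^{ar}\HH\cap\DD_\loc:P_\epsilon u\in e^{ar}\HH\}$, has compact resolvent on $e^{ar}\HH$. Its generalized eigenvectors lie in $e^{a'r}\HH$ for all $a'$. In particular, its spectrum and generalized eigenspaces do not depend on $a$.
\end{lem}

\begin{proof}
Let $\eta$ tend to $e^{-a\varrho}$ in \eqref{energy}. For large $L$ this gives, on the stated domain,
\begin{equation}\label{energy2}
\|e^{-a\varrho}u\|_1^2+\epsilon\|W^{1/2}e^{-a\varrho}u\|^2\le C\|e^{-a\varrho}(P_\epsilon+U+L)u\|^2 .
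\end{equation}
Suppose next that $u$ is in the domain and that $(P_\epsilon+U-z)u\in e^{a'r}\HH$ with $a'<a$. Use in \eqref{energy} a weight equal to $e^{-a'\varrho}$ for $r\le T$ and to a multiple of $e^{-ar}$ for $r\ge T+1$. Since $W\to\infty$, the terms of order zero are absorbed by the left hand side outside a compact set independent of $T$. Letting $T\to\infty$ we get $u\in e^{a'r}\HH$. This proves the claim about generalized eigenvectors.

For $f\in\HH_\comp$ the Lax--Milgram lemma gives a solution $u\in\HH$ of $(P_\epsilon+U+L)u=f$, and we have just seen that $u$ lies in every weighted space. By \eqref{energy2} and density, $P_\epsilon+U+L$ is invertible on $e^{ar}\HH$. The inverse is compact by \eqref{P} and the growth of $W$.
\end{proof}

\section{The model operator}\label{s:model}

In \S\S\ref{s:model}--\ref{s:ref}, $z$ ranges over a fixed open set $\Omega\Subset\CC\setminus\Sigma$, and $\epsilon>0$ is small depending on $\Omega$. The constants in this section depend only on $\Omega$, $k$ and $\gamma$. We use the closed sectors
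\[
S_l:=\{l+s+e^{i\theta}t:s,t\ge0\},\qquad l\ge0 .
\]
A function is called holomorphic on $S_l$ if it is continuous there and holomorphic in the interior. Let $w(r)=e^{-i\gamma}r^k$ on $S_0$ and $w(r)=0$ for $r<0$. The model operator is
\[
H=D^2+\mu^2e^{-2r}+\epsilon w(r)-z,\qquad\mu>0 .
\]
We put $\tau(r)=(1+\epsilon|r|^k)^{1/2}$. On $S_1$ we have
\begin{equation}\label{slow}
|\nabla\tau|/\tau\le C\epsilon|r|^{k-1}\tau^{-2}\le C(\epsilon+\epsilon^{1/k}).
\end{equation}

\subsection{Solutions in a sector}

\begin{lem}\label{l:riccati}
There are $c>0$ and integers $M,s_0\ge1$ with the following property. If $q\ge1$ and $\mu\le e^{q-s_0}$, then $H=(D+p)(D-p)$ on $S_q$, where $p$ is holomorphic on $S_q$ and
\begin{equation}\label{pbounds}
|p|\le C\tau,\qquad\Im(e^{i\theta}p)\ge c\tau,\qquad\Im p\ge c\tau-M .
\end{equation}
In addition, $\Im(e^{i\gamma/2}p(q))\ge-C$.
\end{lem}

\begin{proof}
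Since $k\theta=\gamma-2\theta$, we have $w(S_0)\subset\Sigma$. The set $\Sigma$ is a convex cone containing the ray $e^{-2i\theta}[0,\infty)$, and $|z-\zeta|\ge c(1+|\zeta|)$ for $\zeta\in\Sigma$. Hence the distance from $z-\epsilon w$ to this ray is at least $c\tau^2$. It follows that $z-\epsilon w$ has a holomorphic square root $\lambda$ with $|\lambda|\le C\tau$ and $\Im(e^{i\theta}\lambda)\ge2c\tau$. Where $\epsilon|w|$ is large, $\arg\lambda$ is close to the argument of $ie^{-i\gamma/2}r^{k/2}$, which lies in $[(\pi-\gamma)/2,\pi/2-\theta]$. So, after decreasing $c$, we have $\Im\lambda\ge2c\tau-M$ for some $M$, and $\Im(e^{i\gamma/2}\lambda)\ge-C$ on the real axis. By \eqref{slow}, $|\lambda'|\le o(1)\tau$ as $\epsilon\to0$.

The factorization is equivalent to $Dp+p^2=\lambda^2-\mu^2e^{-2r}$. It holds for $p=\lambda+\phi$ if
\[
\phi(r)=\int_r^{r+e^{i\theta}\infty}\exp\Big(2i\int_r^{r'}\lambda\Big)\big(\lambda'(r')+i\mu^2e^{-2r'}+i\phi(r')^2\big)\,dr' .
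\]
The exponential is bounded by $\exp(-4c\int\tau)$. If $|\phi|\le\delta$, the right hand side is therefore at most $(o(1)+e^{-2s_0}+\delta^2)/4c$. Choose $\delta<c$, then $s_0$ large and $\epsilon$ small. We obtain a contraction on the set of holomorphic functions on $S_q$ bounded by $\delta$, and its fixed point gives $p$.
\end{proof}

From now on $q\ge1$ is an integer and
\begin{equation}\label{block}
e^{q-s_0-1}<\mu\le e^{q-s_0}.
\end{equation}
Let $A_l$ be the space of holomorphic functions on $S_l$ with
\[
\|a\|_{A_l}:=\sup_{s,t\ge0}e^{-Ms}|a(l+s+e^{i\theta}t)|<\infty .
\]
Let $A_l^2$ be the space of those $a$ for which $a,Da,D^2a\in A_l$.

\begin{lem}\label{l:sector}
Let $l\ge q$. For $a\in A_l$ there is $\tilde a\in A_l^2$ with $H\tilde a=a$ and $\|\tilde a\|_{A^2_l}\le C\|a\|_{A_l}$. The solution $e_l(r)=\exp(i\int_l^rp)$ of $He_l=0$ satisfies $\|e_l\|_{A^2_{l+1}}\le C$.
\end{lem}

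\begin{proof}
By \eqref{slow}, along any path in $S_1$ with an endpoint at $r$,
\begin{equation}\label{kernel}
\int\exp\Big(-c\int_{r'}^r\tau\,|dr|\Big)\tau(r')^{-j}\,|dr'|\le C\tau(r)^{-j-1},\qquad j=0,1 .
\end{equation}
For $r=l+s+e^{i\theta}t$ put
\[
v(r)=-i\int_r^{r+e^{i\theta}\infty}\exp\Big(i\int_r^{r'}p\Big)a(r')\,dr',\qquad
\tilde a(r)=i\int_l^r\exp\Big(i\int_{r'}^rp\Big)v(r')\,dr' .
\]
Then $(D+p)v=a$ and $(D-p)\tilde a=v$. By \eqref{pbounds} and \eqref{kernel}, $|v|\le Ce^{Ms}\tau^{-1}\|a\|_{A_l}$. In the second integral we go from $l$ to $l+e^{i\theta}t$ and then horizontally to $r$. For $r'=l+s'+e^{i\theta}t'$ on this path, \eqref{pbounds} gives
\begin{equation}\label{path}
\Big|\exp\Big(i\int_{r'}^rp\Big)\Big|\le e^{M(s-s')}\exp\Big(-c\int_{r'}^r\tau\,|dr|\Big).
\end{equation}
Hence $|\tilde a|\le Ce^{Ms}\tau^{-2}\|a\|_{A_l}$. The derivatives are estimated from $D\tilde a=p\tilde a+v$ and $H\tilde a=a$. If $s\ge1$, the path has length at least one, and \eqref{path} gives $|e_l|\le Ce^{Ms}\tau^{-2}$. This proves the last claim.
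\end{proof}

\subsection{The barrier}
The next lemma reflects the fact that the barrier $\mu^2e^{-2r}$ has no resonances.

\begin{lem}\label{l:robin}
For $f\in L^2(-\infty,q)$ and $d\in\CC$, the problem
\[
Hu=f\ \text{ on }(-\infty,q),\qquad(Du-pu)(q)=d
\]
has a unique solution with $u',e^{-r}u\in L^2$. It satisfies $\|u\|_{H^1}\le C(\|f\|+|d|)$.
\end{lem}

\begin{proof}
Pair the equation with $u$, multiply by $e^{i\gamma/2}$ and take real parts. The coefficient of $|u(q)|^2$ is $\Im(e^{i\gamma/2}p(q))\ge-C$. Hence
\begin{equation}\label{robin}
\|u'\|^2+\|\mu e^{-r}u\|^2+\epsilon\||w|^{1/2}u\|^2\le C(\|u\|^2+\|f\|^2+|d|^2).
\end{equation}
The form domain embeds compactly in $L^2$. By the Fredholm alternative it is enough to prove that $\|u\|\le C(\|f\|+|d|)$ for small $\epsilon$.

If this fails, there are sequences $\epsilon_j\to0$, $z_j$, $q_j$, $\mu_j$ and solutions $u_j$ with $\|u_j\|=1$, $f_j\to0$ and $d_j\to0$. We use the variable $s=r-q_j$ and pass to subsequences. Then $z_j\to z\in\overline\Omega$ and $\mu_je^{-q_j}\to\mu_\infty>0$. By \eqref{robin}, $u_j\to u$ in $L^2(-\infty,0)$ with $\|u\|=1$. The same bound shows that $\epsilon_jq_j^k$ is bounded, so we may assume that it converges to some $a\ge0$. Then $\epsilon_jw(q_j+s)\to ae^{-i\gamma}$ locally uniformly.

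The functions $p_j(q_j+\cdot)$ and their derivatives are locally bounded on $S_0$. So they converge to a bounded function $p_\infty$ with $\Im(e^{i\theta}p_\infty)\ge c$, and in the limit
\[
(D_s^2+\mu_\infty^2e^{-2s}-\lambda^2)u=0,\qquad(D_su-p_\infty u)(0)=0 .
\]
Here $\lambda^2=z-ae^{-i\gamma}$ and $\Im(e^{i\theta}\lambda)>0$. On $S_0$ the limiting operator equals $(D_s+p_\infty)(D_s-p_\infty)$.

Since $u\in L^2(-\infty,0)$, it is a nonzero multiple of the Bessel function $K_\nu(\mu_\infty e^{-s})$, $\nu=-i\lambda$, which is entire in $s$. The factorization and the boundary condition give $D_su=p_\infty u$ on $S_0$. Thus $u$ and $u'$ tend to zero along the ray $e^{i\theta}[0,\infty)$. The solution $I_\nu(\mu_\infty e^{-s})$ is the product of $e^{-\nu s}$ and an entire function of $e^{-2s}$. Since $\Re(\nu e^{i\theta})>0$, it also tends to zero along this ray, together with its derivative. So the Wronskian of the two solutions vanishes. But the Wronskian of $K_\nu(\mu_\infty e^{-s})$ and $I_\nu(\mu_\infty e^{-s})$ has modulus one for every $\nu$, a contradiction.
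\end{proof}

\subsection{Spaces at a fixed frequency}
Let $N=M+1$ and $\varpi_q(r)=e^{N(r-q)_+}$. Fix $\psi\in C^\infty(\RR;[0,1])$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$, and put $\psi_l=\psi(\cdot-l)$. Let $E$ be a finite dimensional Hilbert space. We define $B_q(E)$ as the space of functions $u:\RR\to E$ of the form
\begin{equation}\label{decomp}
u=b+\sum_{l\ge q}\psi_la_l ,
\end{equation}
where $l$ runs over integers and the $a_l\in A_l$ are $E$-valued. The norm is
\[
\|u\|_{B_q}^2:=\inf\Big(\|\varpi_qb\|_{L^2}^2+\sum_{l\ge q}e^{2N(l-q)}\|a_l\|_{A_l}^2\Big),
\]
with the infimum over all decompositions \eqref{decomp}. The space $B^2_q(E)$ is defined in the same way, with $A_l^2$ in place of $A_l$ and with
\[
\sum_{\alpha+\beta\le2}\|\varpi_qe^{\alpha(q-r)}D^\beta b\|_{L^2}
\]
in place of $\|\varpi_qb\|_{L^2}$. For real $r$ the sum in \eqref{decomp} is at most $Ce^{M(r-q)}$ times the weighted norm of $(a_l)$, and it vanishes for $r\le q$. Hence
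\begin{equation}\label{sandwich}
C^{-1}\|\varpi_q^{-1}u\|_{L^2}\le\|u\|_{B_q}\le\|\varpi_qu\|_{L^2},\qquad\|u\|_{L^2(-\infty,q)}\le\|u\|_{B_q}.
\end{equation}
In particular $B_q$ and $B_q^2$ are Banach spaces, being quotients of Banach spaces by closed subspaces. The key property of these norms is
\begin{equation}\label{shift}
\|u\|_{B_{q'}(E)}\le C^{|q-q'|}\|u\|_{B_q(E)} .
\end{equation}
For $q'=q-1$ this is clear. For $q'=q+1$ write $\psi_qa_q=(\psi_q-\psi_{q+1})a_q+\psi_{q+1}a_q$ and use $\|a_q\|_{A_{q+1}}\le e^M\|a_q\|_{A_q}$.

\begin{lem}\label{l:model}
Let $\Lambda$ be a self-adjoint operator on $E$ whose eigenvalues $\mu$ satisfy \eqref{block}. For $f\in B_q(E)$ the equation
\[
(D^2+e^{-2r}\Lambda^2+\epsilon w-z)u=f
\]
has a unique solution in $\varpi_qL^2$. It satisfies $\|u\|_{B^2_q}\le C\|f\|_{B_q}$, with $C$ independent of $\epsilon$, $z$, $q$ and $E$.
\end{lem}

\begin{proof}
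We write the proof for $E=\CC$. In general $p$ and $e_l$ are diagonal matrices in an eigenbasis of $\Lambda$. The pointwise bounds on the integral kernels then hold in operator norm, and the $L^2$ estimates are summed over the eigenbasis.

1. We first note that, for $\varpi=\varpi_q^{\pm1}$,
\begin{equation}\label{elliptic}
\sum_{\alpha+\beta\le2}\|\varpi e^{\alpha(q-r)}D^\beta b\|\le C(\|\varpi Hb\|+\|\varpi b\|)
\end{equation}
whenever the right hand side is finite. Indeed, $1+\mu^2e^{-2r}+\epsilon w$ has argument in $[-\gamma,0]$. Its modulus is comparable to $F^2:=1+\mu^2e^{-2r}+\epsilon\langle r\rangle^k$, and $|F'|\le CF$. Pair $e^{i\gamma/2}Hb$ with $\varpi^2b$ and then with $\varpi^2F^2b$, using cutoffs at infinity, and take real parts. The first pairing bounds $\varpi Fb$, and the second bounds $\varpi FDb$ and $\varpi F^2b$. The equation then bounds $\varpi D^2b$.

2. Suppose that $Hu=0$ and $u\in\varpi_qL^2$. On $[q,\infty)$ the function $(D-p)u$ is a multiple of $\exp(-i\int_q^rp)$, which by \eqref{pbounds} grows faster than any exponential. By \eqref{elliptic} the multiple must be zero. Lemma \ref{l:robin} then gives $u=0$.

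3. For existence, decompose $f=b+\sum\psi_la_l$ and let $\tilde a_l$ be given by Lemma \ref{l:sector}. Then
\[
f-H\sum_l\psi_l\tilde a_l=b-\sum_l[D^2,\psi_l]\tilde a_l ,
\]
and the $l$-th commutator is supported in $[l,l+1]$. So it is enough to find a solution with $\|u\|_{B_q^2}\le C\|\varpi_qf\|$ when $\varpi_qf\in L^2$. For $r\ge q$ put
\[
v(r)=-i\int_r^\infty\exp\Big(i\int_r^{r'}p\Big)f(r')\,dr' .
\]
The kernel is bounded by $e^{M(r'-r)}$ and $N=M+1$. Hence
\[
|v(q)|+\|\varpi_qv\|_{L^2(q,\infty)}\le C\|\varpi_qf\| .
\]
On $(-\infty,q]$ define $u$ by Lemma \ref{l:robin} with $d=v(q)$. On $[q,\infty)$ put
\[
u=u(q)e_q+\sum_{l\ge q}u_l,\qquad u_l(r)=i\int_q^r\exp\Big(i\int_{r'}^rp\Big)(1_{[l,l+1]}v)(r')\,dr' .
\]
Then $(D-p)u=v$ on $[q,\infty)$. So $u$ is $C^1$ at $q$ and $Hu=f$ on $\RR$.

Each $u_l$ vanishes for $r\le l$, is bounded by $C\|v\|_{L^2(l,l+1)}$ on $[l,l+3]$, and equals $u_l(l+1)e_{l+1}$ for $r\ge l+1$. Therefore
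\[
u=\tilde b+\psi_{q+1}u(q)e_q+\sum_{l\ge q}\psi_{l+2}\,u_l(l+1)e_{l+1},\qquad\|\varpi_q\tilde b\|\le C\|\varpi_qf\| .
\]
By Lemma \ref{l:sector}, the holomorphic terms contribute at most $C\|\varpi_qf\|$ to the $B_q^2$ norm. Applying $H$ to them leaves only commutators with the cutoffs, so $\|\varpi_qH\tilde b\|\le C\|\varpi_qf\|$. Now \eqref{elliptic} gives the required bound on $\tilde b$.
\end{proof}

\section{A reference operator}\label{s:ref}

Let $R$ be a large integer and put
\[
\Lambda=(-\Delta_Y+e^{2R})^{1/2},\qquad V=e^{2R}x^2,
\]
so that $x^2\Lambda^2=-x^2\Delta_Y+V$. Let $\pi_q$ be the spectral projection of $\Lambda$ for the interval \eqref{block}, and let $E_q$ be its range. Only $q\ge R$ occur. We define spaces $\BB$ and $\BB^2$ of functions on $\RR\times Y$ by
\[
\|u\|_\BB^2=\sum_q\|\pi_qu\|^2_{B_q(E_q)},\qquad\|u\|_{\BB^2}^2=\sum_q\|\pi_qu\|^2_{B^2_q(E_q)} .
\]

\begin{lem}\label{l:B}
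The following statements hold, with bounds independent of $R$.
\begin{enumerate}
\item $e^{-Nr_+}L^2\subset\BB\subset e^{Nr_+}L^2$. Moreover, $\|1_{r\le R}u\|_\BB=\|1_{r\le R}u\|_{L^2}\le\|u\|_\BB$.
\item If $F(r)$ is bounded on $\RR\cup S_R$ and holomorphic on $S_R$, then $\|F\|_{\BB\to\BB}\le\sup|F|$.
\item $(x\Lambda)^\alpha D^\beta:\BB^2\to\BB$ is bounded for $\alpha+\beta\le2$.
\item $A\Lambda^{-\alpha}$ is bounded on $\BB$ for $A\in\Diff^\alpha(Y)$.
\item If $\QQ$ has the form given in \eqref{Q}, then $\|\psi_{R/4}\,x\QQ\|_{\BB^2\to\BB}\le Ce^{-R/4}$.
\end{enumerate}
In addition, $1_{r>0}\,x^2:\BB^2\to\BB$ is compact.
\end{lem}

\begin{proof}
Statement (1) follows from \eqref{sandwich}, and (2) from the definition. For (3), note that $x\Lambda|_{E_q}$ is holomorphic and bounded on $S_q$. The terms in which $\psi_l$ is differentiated can be included in $b$.

For every integer $L$ the operator $\Lambda^LA\Lambda^{-\alpha-L}$ is bounded on $L^2(Y)$, uniformly in $R$. This is the mapping property of differential operators on semiclassical Sobolev spaces with parameter $e^{-R}$. Hence
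\[
\|\pi_qA\Lambda^{-\alpha}\pi_{q'}\|_{E_{q'}\to E_q}\le C_Le^{-L|q-q'|}\quad\text{for all }L .
\]
A linear map $E_{q'}\to E_q$ acts from $B_{q'}(E_{q'})$ to $B_{q'}(E_q)$ with the same bound. So \eqref{shift} and Schur's test prove (4).

For (5) write $Q_{\alpha\beta}(x)=\sum_{j<2N}x^jQ_{\alpha\beta j}+x^{2N}\widetilde Q_{\alpha\beta}(x)$. The polynomial part gives the terms
\[
(\psi_{R/4}\,x^{j+1})\,(Q_{\alpha\beta j}\Lambda^{-\alpha})\,(x\Lambda)^\alpha D^\beta ,
\]
which are $O(e^{-R/4})$ by (2)--(4). In the remainder, $\widetilde Q_{\alpha\beta}(x)\Lambda^{-\alpha}$ is bounded on $L^2(Y)$, and $\psi_{R/4}\,x^{2N+1}$ maps $e^{Nr_+}L^2$ to $e^{-Nr_+}L^2$ with norm at most $e^{-R/4}$. So (1) and (3) apply.

Finally, on the $q$-th block $x^2=\Lambda^{-2}(x\Lambda)^2$ has norm $O(e^{-2q})$. It is therefore enough to prove compactness for a fixed $q$. There $E_q$ is finite dimensional, and $|x|=e^{-\Re r}$ tends to zero at infinity in $S_q$ because $\theta<\pi/2$. By the theorems of Rellich and Arzel\`a--Ascoli, the map $(b,(a_l))\mapsto(1_{r>0}\,x^2b,(x^2a_l))$ is compact between the corresponding spaces of decompositions.
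\end{proof}

We now put
\[
\XX:=\HH_0\oplus1_{r>r_0}\BB,\qquad\XX_\sigma:=e^{-\sigma r}\XX .
\]
Then $e^{-Nr}\HH\subset\XX\subset e^{Nr}\HH$. By \eqref{W} and Taylor's formula, for large $r$ the function $W-r^k$ is a finite sum of terms $r^{k-\beta}x^\alpha c_{\alpha\beta}(y)$, with $\alpha\ge1$ and smooth $c_{\alpha\beta}$, plus $O(e^{-2Nr})$. Lemma \ref{l:B} then shows that, for large $R$,
\begin{equation}\label{Wbound}
\psi_{R/4}(W-r^k):\BB\to\BB\quad\text{and}\quad W:\XX_\sigma\to\XX_{\sigma'},\ \ \sigma'<\sigma,\quad\text{are bounded.}
\end{equation}

\begin{lem}\label{l:ref}
If $R$ is large enough, there are $\epsilon_0>0$ and $0<\sigma_0<1$ with the following property. For $z\in\Omega$ and $0<\epsilon<\epsilon_0$, the operator $P_\epsilon+V-z$ is invertible on every $e^{ar}\HH$. Its inverse $G_\epsilon(z)$ satisfies
\[
\|G_\epsilon(z)\|_{\XX_\sigma\to\XX_\sigma}\le C,\qquad|\sigma|\le\sigma_0,
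\]
with $C$ independent of $\epsilon$ and $z$. Moreover, $VG_\epsilon(z)$ is compact on $\XX$.
\end{lem}

\begin{proof}
Let $G^{\rm in}=(P_\epsilon+\max(V,e^R)-z)^{-1}$ on $\HH$. For large $R$, \eqref{energy} shows that it exists and that $\|G^{\rm in}f\|_1\le Ce^{-R/2}\|f\|$. Note that $\max(V,e^R)=V$ for $r\le R/2$. Let $G^{\rm out}:\BB\to\BB^2$ be the solution operator for $D^2+x^2\Lambda^2+\epsilon w-z$ given by Lemma \ref{l:model} on each block. Its norm is bounded independently of $R$. Put
\[
\chi_2=\psi_{R/4+2},\quad\chi_1=1-\chi_2,\quad\tilde\chi_2=\psi_{R/4},\quad\tilde\chi_1=1-\psi_{R/4+4},
\]
and $\mathcal E=\tilde\chi_1G^{\rm in}\chi_1+\tilde\chi_2G^{\rm out}\chi_2$. Then
\begin{align*}
(P_\epsilon+V-z)\mathcal E=I&+[Q,\tilde\chi_1]G^{\rm in}\chi_1+[Q,\tilde\chi_2]G^{\rm out}\chi_2\\
&+\tilde\chi_2\big(x\QQ+\epsilon e^{-i\gamma}(W-r^k)\big)G^{\rm out}\chi_2 .
\end{align*}
The commutators are of first order and are supported in $r\le R/2$, where the norm of $\XX$ is that of $\HH$. The first commutator term is thus $O(e^{-R/2})$ on $\XX$. So is the second, by Lemma \ref{l:B}(3), because $x\Lambda\ge e^{R/2}$ in this region. The last term is $O(e^{-R/4})+O_R(\epsilon)$ by Lemma \ref{l:B}(5) and \eqref{Wbound}. We fix $R$ and then $\epsilon_0$ so that the total error has norm at most $1/4$.

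The operator $e^{\sigma\varrho}P_\epsilon e^{-\sigma\varrho}-P_\epsilon$ is of first order, is supported in $r\ge r_0+1$, and has coefficients of size $O(|\sigma|)$. For $r\ge r_0+2$ it equals $2\sigma\partial_r-\sigma^2+\sigma x\QQ_\sigma$, with $\QQ_\sigma$ of the form given in \eqref{Q}. By the same estimates, its composition with $\mathcal E$ is $O(|\sigma|)$ on $\XX$. Hence, for small $|\sigma|$,
\[
e^{\sigma\varrho}(P_\epsilon+V-z)e^{-\sigma\varrho}\mathcal E=I+L_\sigma,\qquad\|L_\sigma\|_{\XX\to\XX}\le1/2 .
\]
So $e^{-\sigma\varrho}\mathcal E(I+L_\sigma)^{-1}e^{\sigma\varrho}$ is a right inverse of $P_\epsilon+V-z$, uniformly bounded on $\XX_\sigma$.

By Lemma \ref{l:weights}, $P_\epsilon+V-z$ is Fredholm of index zero on $e^{(N+1)r}\HH$. Its range contains the dense subspace $\HH_\comp$, so it is invertible there, and hence on every weighted space. The right inverse constructed above is then the restriction of $G_\epsilon(z)$ to $\XX_\sigma$. Finally, $V\mathcal E$ is compact by \eqref{P} and Lemma \ref{l:B}, and therefore so is $VG_\epsilon(z)$.
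\end{proof}

\section{Proof of convergence}\label{s:conv}

\begin{proof}[Proof of Theorem \ref{t:1}]
The spectrum is discrete by Lemma \ref{l:weights}. We apply Lemma \ref{l:ref} on a connected open set $\Omega'\Subset\CC\setminus\Sigma$ which contains $\overline\Omega$ and meets the upper half plane.

1. By the resolvent identity, $G_\epsilon(z)$ is holomorphic in $z$ and
\[
G_\epsilon(z)-G_{\epsilon'}(z)=(\epsilon'-\epsilon)e^{-i\gamma}G_\epsilon(z)WG_{\epsilon'}(z).
\]
Let $-\sigma_0\le\sigma'<\sigma\le\sigma_0$. By Lemma \ref{l:ref} and \eqref{Wbound}, each derivative $\partial_\epsilon^jG_\epsilon=j!(-e^{-i\gamma})^jG_\epsilon(WG_\epsilon)^j$ is uniformly bounded from $\XX_\sigma$ to $\XX_{\sigma'}$. Thus $G_\epsilon(z):\XX_\sigma\to\XX_{\sigma'}$ extends to a $C^\infty$ function of $\epsilon\in[0,\epsilon_0)$, holomorphic in $z$. Since $V$ maps $\XX_{-\sigma_0}$ to $\XX_{\sigma_0}$, the same is true of
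\[
K_\epsilon(z):=VG_\epsilon(z):\XX\to\XX_{\sigma_0}\subset\XX .
\]
On $\XX$ the operator $K_0(z)$ is compact, as a norm limit of compact operators.

2. We claim that $I-K_0(z)$ is invertible on $\XX$ when $\Im z>0$. Otherwise $K_\epsilon(z)$ has eigenvalues $\zeta_\epsilon\to1$. If $f$ is a corresponding eigenvector, then $u=G_\epsilon(z)f\neq0$ solves
\[
(P_\epsilon+(1-\zeta_\epsilon^{-1})V-z)u=0 .
\]
By Lemma \ref{l:weights}, $u$ decays faster than any exponential. Pairing with $u$ gives $\Im z\le|1-\zeta_\epsilon^{-1}|\sup V$, which fails for small $\epsilon$. By analytic Fredholm theory, $(I-K_0(z))^{-1}$ is therefore meromorphic in $\Omega'$, with poles of finite rank. Let $Z$ be its set of poles.

3. On a compact subset of $\Omega'\setminus Z$, the operator $I-K_\epsilon(z)$ is invertible for all small $\epsilon\ge0$. Put
\begin{equation}\label{Reps}
\mathcal R_\epsilon(z):=G_\epsilon(I-K_\epsilon)^{-1}=G_\epsilon+G_\epsilon K_\epsilon(I-K_\epsilon)^{-1}.
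\end{equation}
For $\epsilon>0$ this is a right inverse of $P_\epsilon-z$ on $\XX$. As in Lemma \ref{l:ref}, it follows that $z\notin\Spec(P_\epsilon)$ and that $\mathcal R_\epsilon(z)$ is the restriction of the resolvent. So the eigenvalues of $P_\epsilon$ can accumulate in $\Omega'$ only at points of $Z$.

If $\Im z>0$ and $f\in\HH_\comp$, then $\|\mathcal R_\epsilon(z)f\|\le\|f\|/\Im z$. Hence the limit $u=\mathcal R_0(z)f$ belongs to $\HH$. It solves $(P-z)u=f$ when tested against $\DD\cap\HH_\comp$, which is a core for $P$. Thus $u=(P-z)^{-1}f$, and $\mathcal R_0$ is the meromorphic continuation $\mathcal R$ of the resolvent.

4. Let $z_0\in Z$, and let $\overline{D(z_0,\delta)}\subset\Omega'$ contain no other point of $Z$. For small $\epsilon\ge0$ put
\[
\Pi_\epsilon=-\frac1{2\pi i}\int_{\partial D(z_0,\delta)}\mathcal R_\epsilon(z)\,dz .
\]
The term $G_\epsilon$ in \eqref{Reps} does not contribute to the integral. By step 1 the other term is smooth in $\epsilon$ as an operator $\XX\to\XX_{\sigma_0}\to\XX$. So $\Pi_\epsilon$ is smooth up to $\epsilon=0$ in the operator norm of $\XX$.

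For $\epsilon>0$, $\Pi_\epsilon$ is the restriction to $\XX$ of the spectral projection of $P_\epsilon$ on $e^{Nr}\HH$. By Lemma \ref{l:weights}, the range of that projection lies in $e^{-Nr}\HH\subset\XX$. Hence $\Pi_\epsilon$ is a projection on $\XX$, and its rank is the number of eigenvalues of $P_\epsilon$ in the disc. By norm convergence, $\Pi_0$ is a projection of the same rank.

It remains to identify this rank. The range of $\Pi_\epsilon$ lies in $e^{-Nr}\HH$, hence in the closure $\XX_c$ of $\HH_\comp$ in $\XX$. The same is then true of the range of $\Pi_0$. Since $\Pi_0$ is a projection of finite rank,
\[
\Pi_0\XX=\Pi_0\XX_c=\Pi_0\HH_\comp,
\]
and the dimension of the last space is $m(z_0)$. If $z_0$ is not a resonance, it is zero. Together with step 3, this proves the statements on the location and number of the eigenvalues.

Finally, the operators $-\frac1{2\pi i}\int_{\partial D(z_0,\delta)}z^j\mathcal R_\epsilon(z)\,dz$ are smooth in $\epsilon$ for the same reason as $\Pi_\epsilon$. Their traces on the range of $\Pi_\epsilon$ are the power sums of the eigenvalues in the disc. Hence the monic polynomial with these roots is smooth in $\epsilon$.
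\end{proof}

\section{The spectrum on hyperbolic space}\label{s:hyp}

For a single semiclassical ordinary differential operator with an analytic complex potential, the eigenvalues typically accumulate on curves -- see for instance Nedelec \cite{Ne}. Here each angular momentum gives such a curve, and the curves sweep out $\Sigma$.

\begin{proof}[Proof of Theorem \ref{t:2}]
Put $h=\epsilon^{1/k}$. On spherical harmonics of degree $\ell$, after conjugation by $\sinh^{n/2}r$, the eigenvalue equation is
\begin{equation}\label{radial}
(D^2+T(r)+w(hr)-z)u=0,\qquad T=\frac{\mu^2}{4\sinh^2r},\quad\mu^2=(2\ell+n-1)^2-1 .
\end{equation}

1. We first describe the turning point geometry in the variable $y=hr$. For $z$ near $z_0$, the point $y_*=(e^{i\gamma}z)^{1/k}$ has argument $\theta'\in(0,\theta)$. In the sector $0\le\arg y\le\theta'$ put
\[
\lambda(y)=z^{1/2}\big(1-(y/y_*)^k\big)^{1/2},\qquad\xi(y)=\int_{y_*}^y\lambda .
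\]
Here $\arg z^{1/2}=(k\theta'-\gamma)/2\in(-\pi/2,0)$, and the second root is taken in the closed first quadrant. Then $\lambda^2=z-w$, and $\arg\lambda$ stays in a compact subset of $(-\pi/2,\pi/2)$. So $\Im\xi$ increases strictly along vertical segments.

On the upper edge of the sector, $\arg(\lambda\,dy)=(k+2)(\theta'-\theta)/2\in(-\pi/2,0)$ before $y_*$, and it is larger by $\pi/2$ after $y_*$. Hence $\Im\xi>0$ on that edge except at $y_*$, and so $\Im\xi(0)>0>\Im\xi(\Re y_*)$. On the real axis $\Im\lambda$ has the sign of $\Im z+y^k\sin\gamma$. Thus $\Im\xi$ first decreases and then increases to $+\infty$. It has exactly two real zeros $y_0<y_1$, which depend smoothly on $z$, and
\[
\Im\lambda(y_0)<0<\Im\lambda(y_1).
\]
The set $\Gamma=\{\Im\xi=0\}$ is a Lipschitz graph over $[y_0,y_1]$ which passes through $y_*$.

Let $\lambda_0$, $\xi_0$ and $\xi_z$ be the values of $\lambda$, $\xi$ and $\partial_z\xi$ at $z=z_0$, $y=y_0(z_0)$. By homogeneity,
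\[
y_0\lambda_0+kz_0\xi_z=(1+k/2)\xi_0 .
\]
Since $\xi_0$ is real and $\lambda_0$ is not, $\xi_z\ne0$.

2. Choose $\ell$ so that $r_h:=\log\mu=y_0(z_0)/h+o(1)$. This is possible because the gaps between consecutive values of $\log\mu$ tend to zero. Put $z=z_0+h\omega$ with $\omega$ bounded, and $r=r_h+s$. As $h\to0$, \eqref{radial} converges locally uniformly to
\begin{equation}\label{bessel}
(D_s^2+e^{-2s}-\lambda_0^2)u=0 .
\end{equation}
Since $\Re\lambda_0>0$, the numbers $\pm i\lambda_0$ are not integers. So \eqref{bessel} has solutions $J_\pm(s)=e^{\pm i\lambda_0s}(1+O(e^{-2s}))$, which are nonzero multiples of $I_{\mp i\lambda_0}(e^{-s})$.

Let $u_+$ be the solution of \eqref{radial} which decays at $+\infty$. We claim that, with a normalization continuous in $\omega$,
\begin{equation}\label{uplus}
u_+(r_h+s)=A_+e^{i\xi_z\omega}J_+(s)+A_-e^{-i\xi_z\omega}J_-(s)+o(1)
\end{equation}
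in $C^1_\loc$, uniformly for bounded $\omega$. Here $A_\pm$ depend only on $h$, and $|A_\pm|=1$.

For $y\ge y_1$ we have $\Im\lambda>0$, and $T$ is exponentially small. By the Liouville--Green approximation \cite[Chapter 6]{Ol}, we can normalize $u_+$ so that its Cauchy data $(u,Du)$ at $y_1$ are those of $\lambda^{-1/2}e^{i\xi/h}$, up to $o(1)$. We now continue $u_+$ along $\Gamma$. For the equation without $T$, the uniform Airy approximation at a simple turning point \cite[Chapter 11]{Ol} gives the following two facts.
\begin{itemize}
\item The transfer matrices for $(u,Du)$ along $\Gamma$ are $O(h^{-1/3})$. They are $O(1)$ between points outside a fixed neighborhood of $y_*$.
\item The solution with the above data at $y_1$ equals $\lambda^{-1/2}(e^{i\xi/h}+\iota e^{-i\xi/h})+o(1)$ on $\Gamma$ near $y_0$, and likewise for its derivative. Here $\iota=\pm i$ is a constant.
\end{itemize}
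In the second fact, the arc from $y_0$ to $y_*$ is opposite to the sector in which the solution is recessive. It therefore corresponds to the negative half-axis of the Airy function $\mathrm{Ai}$.

On $\Gamma$ we have $|T|\le Ce^{-2\Re s}$. By the first fact and Gronwall's inequality, restoring $T$ on the part of $\Gamma$ where $\Re s\ge s_1$ changes the Cauchy data at $\Re s=s_1$ by $O(e^{-2s_1})+o(1)$. For bounded $s$,
\[
\xi(hr,z)/h=\xi_0/h+\lambda_0s+\xi_z\omega+o(1).
\]
In the variable $s$, the curve $\Gamma$ converges to a half-line with direction $\bar\lambda_0$. Along it, $J_\pm$ and the transfer matrices of \eqref{bessel} are bounded. Letting $h\to0$ and then $s_1\to\infty$, we obtain \eqref{uplus}, after multiplication by $\lambda_0^{1/2}$, with $A_+=e^{i\xi_0/h}$ and $A_-=\iota e^{-i\xi_0/h}$.

3. Let $u_-$ be the solution of \eqref{radial} which is regular at $r=0$, normalized in $L^2(0,r_h+1)$. Pairing the equation with $u_-$ times a cutoff bounds $u_-'$ and $T^{1/2}u_-$ in $L^2(0,r_h)$. Since $T\ge e^{-2s}$, no mass escapes to $s=-\infty$. So every limit of $u_-(r_h+\cdot)$ is a nonzero solution of \eqref{bessel} in $L^2(-\infty,0)$, that is, a multiple of $K(s):=K_{i\lambda_0}(e^{-s})$. We renormalize $u_-$ by a fixed linear functional of the Cauchy data at $s=0$ which does not vanish on $K$. Then $u_-$ is continuous in $\omega$, and $u_-(r_h+\cdot)\to K$ in $C^1_\loc$, uniformly for bounded $\omega$.

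The Wronskians $c_\pm$ of $K$ with $J_\pm$ are nonzero. By \eqref{uplus}, the Wronskian of $u_-$ and $u_+$ is
\[
c_+A_+e^{i\xi_z\omega}+c_-A_-e^{-i\xi_z\omega}+o(1).
\]
Since $\xi_z\ne0$, the main term has a simple zero in a disc $|\omega|\le C$ which does not depend on $A_\pm$. By the invariance of the winding number, the Wronskian vanishes nearby when $h$ is small. This gives an eigenvalue $z_0+O(h)$ of $P_\epsilon$.
\end{proof}

\end{document}
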